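\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\ord}{{\rm ord}}
\title{On the distribution of pseudoprimes over residue classes, and the least witness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent For a fixed integer $a\ge 2$ we determine which residue classes contain a pseudoprime to base $a$, and show that each such class contains $x^{1-o(1)}$ of them up to $x$. This settles a conjecture of Pomerance and Wagstaff: it is true for $a=2$, and for general $a$ it is true after a necessary correction. We also show that the least Miller--Rabin witness of $n$ is at least $(\log n)^{1-o(1)}$ for infinitely many $n$.
\end{abstract}

\section{Introduction}
Let $a\ge 2$ be an integer. A composite $n$ with $a^n\equiv a\pmod n$ is a {\it pseudoprime} to base $a$. Write $n_a$ for the largest divisor of $n$ coprime to $a$, and $\ord_a(n)$ for the order of $a$ modulo $n_a$. A composite $n$ is a pseudoprime to base $a$ if and only if
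\begin{equation}\label{crit}
n/n_a\mid a\quad\text{and}\quad \ord_a(n)\mid n-1.
\end{equation}
Let $P_{a,r,m}(x)$ count the pseudoprimes $n\le x$ to base $a$ with $n\equiv r\pmod m$. Put $g=(r,m)$ and $e=\ord_a(g)$. We call the class $r\pmod m$ {\it admissible} if the following two conditions hold.
\begin{itemize}
\item[i)] $(e,m)\mid r-1$ and $g/g_a\mid a$.
\item[ii)] If $g$ is even, there is a positive integer $k\equiv r\pmod m$ with
$$k\equiv 1\pmod e,\qquad k/k_{2a}\mid a(a-1),\qquad \Big(\frac a{k_{2a}}\Big)=1.$$
\end{itemize}
Our main result is the following.

\begin{Thm}\label{main}
A class that is not admissible contains no pseudoprime to base $a$. If $r\pmod m$ is admissible, then $P_{a,r,m}(x)=x^{1-o(1)}$ as $x\to\infty$.
\end{Thm}

Pomerance and Wagstaff \cite{PW} showed that condition i is necessary, and that for even $g$ the class must contain some $k$ with $(a/k_{2a})=1$. They conjectured that these conditions suffice for there to be infinitely many pseudoprimes in the class, and gave a heuristic for the count $x^{1-o(1)}$.

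\begin{Cor}\label{pw}
The conjecture of Pomerance and Wagstaff, with the count $x^{1-o(1)}$, is true when $g$ is odd, and it is true for every class when $a=2$. In particular there are $x^{1-o(1)}$ even pseudoprimes to base $2$ up to $x$. The conjecture is false for $a=3$ and the class $26\pmod{104}$.
\end{Cor}

Rotkiewicz \cite{Ro} found infinitely many pseudoprimes to base $2$ in each reduced class, and Matom\"aki \cite{Ma} and Wright \cite{Wr} treated Carmichael numbers in reduced classes. Larsen \cite{La} proved that a class containing one Carmichael number contains more than $x^{1/168-\varepsilon}$ of them up to $x$, and remarked that his methods should apply to pseudoprimes. Carmichael numbers are odd and squarefree, so these results miss many admissible classes. Beeger \cite{Be} showed that there are infinitely many even pseudoprimes, but we know of no earlier lower bound $x^c$ for their number.

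For Carmichael numbers without a congruence condition, the count $x^{1-o(1)}$ conjectured by Erd\H os \cite{Er} was recently obtained by Kohlmeyer, Kruer, Howe and Huffman, and again in \cite{Gr}. As in \cite{Er}, we multiply many primes $p$ with $p-1$ smooth. We then correct the product by one further prime, which brings in a new modulus. Corrections of this general kind occur in \cite{La,Sh}, and we claim no priority for that strategy. The version needed here allows an arbitrary fixed multiplier, which may be even.

The only recent result we use is a theorem of Hughes (Lemma \ref{hughes}). Without it the same proof gives $P_{a,r,m}(x)\ge x^{1/2}$ for every admissible class and all large $x$. No hypothesis on zeros of $L$-functions is used.

Our second result concerns the strong test. Let $n$ be odd and composite, with $n-1=2^jt$ and $t$ odd. Then $n$ is a {\it strong pseudoprime} to base $b$ if $b^t\equiv 1$, or $b^{2^it}\equiv-1\pmod n$ for some $0\le i<j$. The least positive $b$ for which this fails is the {\it least witness} $w(n)$. We write $\log_i$ for the $i$-fold iterated logarithm.

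\begin{Thm}\label{wit}
There is an absolute constant $C$ with the following property. For every sufficiently large integer $Q$, with $H=\log Q$, there is a Carmichael number $n$ satisfying
$$\log n\le H(\log H)^{C\log_3H}$$
that is a strong pseudoprime to every base composed of primes dividing $Q$.
\end{Thm}

\begin{Cor}\label{witcor}
For some absolute $C'$ there are infinitely many Carmichael numbers $n$ with
$w(n)>(\log n)(\log\log n)^{-C'\log_4n}$.
\end{Cor}

The best earlier bound that we know is $w(n)>(\log n)^{1/(3\log_3n)}$, due to Alford, Granville and Pomerance \cite{AGP2}. They argued heuristically that the maximal order of $w(n)$ is $c\log n\log\log n$. Corollary \ref{witcor} attains the predicted power of $\log n$, but it does not prove their prediction. In the other direction, Bach \cite{Ba} deduced $w(n)\le2\log^2n$ from the Extended Riemann Hypothesis.

\section{Preliminaries}
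\subsection{Some notation}
The letters $p$ and $\ell$ denote primes, and $P^+(n)$ is the largest prime factor of $n$. We write $[a,b]$ for the least common multiple. A star on a sum restricts it to primitive characters. The standard sieve estimates that we use can be found in \cite{FI}.

On positive integers $n$ coprime to $2a$, the Jacobi symbol $(a/n)$ agrees with an even Dirichlet character modulo $4a$. In particular,
\begin{equation}\label{minusone}
p\equiv-1\pmod{4a}\quad\text{implies}\quad \ord_a(p)\mid (p-1)/2 .
\end{equation}

\subsection{Preliminaries on orders}
The next lemma removes unwanted factors from the order by forcing them into the residual index $(p-1)/\ord_a(p)$. This use of Kummer extensions appears in Moree \cite[Lemmas 3, 5 and 7]{Mo}, from which the lemma can also be deduced. We give a direct proof.

\begin{Lem}\label{kummer}
Let $(v,M)=1$. There are infinitely many primes $p\equiv v\pmod M$ such that no odd prime factor of $M$ divides $\ord_a(p)$.
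\end{Lem}
{\it Proof}. We may take $v>1$. Let $t$ be the largest odd divisor of $v-1$ composed of primes dividing $M$. If $p\equiv v\pmod{Mt}$, then no odd prime factor of $M$ divides $(p-1)/t$. So it is enough to arrange also that $a^{(p-1)/t}\equiv1\pmod p$.

Let $\alpha$ be the real $t$-th root of $a$, and let $E=\mathbb Q(\zeta_{Mt},\alpha)$. Choose $\tau\in{\rm Gal}(E/\mathbb Q)$ with $\tau\zeta_{Mt}=\zeta_{Mt}^v$. Then $\tau$ fixes the $t$-th roots of unity, and $\tau\alpha=\zeta\alpha$ for one of them, $\zeta$. If $\iota$ is complex conjugation, the commutator $\rho=\tau\iota\tau^{-1}\iota$ fixes $\zeta_{Mt}$ and sends $\alpha$ to $\zeta^2\alpha$. Hence $\tau\rho^{(t-1)/2}$ fixes $\alpha$ and sends $\zeta_{Mt}$ to $\zeta_{Mt}^v$. By Chebotarev's theorem it is a Frobenius element for infinitely many $p$. These primes, with finitely many exceptions, have both properties. \qed

\subsection{Preliminaries on smooth shifted primes}
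Put $\Lambda_\xi(n)=\prod_{\ell\le\xi}\ell/(\ell-1)$ if $n$ has no prime factor $\ell\le\xi$, and $\Lambda_\xi(n)=0$ otherwise. We quote Hughes's theorem in the form given in \cite[(2.6)]{Sh}.

\begin{Lem}[Hughes]\label{hughes}
There is an absolute $B_0$ such that, uniformly for multiplicative $f$ with $|f|\le1$ and $(\log z)^{B_0}\le\xi\le\exp(\sqrt{\log z})$,
$$\sum_{p\le z}f(p-1)\log p=\sum_{2\le n\le z}\Lambda_\xi(n)f(n-1)+O\big(z(\log z)^{-1/4}\big).$$
\end{Lem}

Let $4\mid T$. We say that $\theta\in(0,1/2)$ is {\it good for} $T$ if
$$\#\{p\le z:\ p\equiv-1\ ({\rm mod}\ T),\ P^+(p-1)\le z^\theta\}\ge z^{1-o(1)}\qquad(z\to\infty).$$
Without the congruence, this bound was first proved for all $\theta$ in \cite{OA}. For certain other progressions it is derived from Lemma \ref{hughes} in \cite[Section 3]{Sh}.

\begin{Lem}\label{smooth}
Every $\theta\in(0,1/2)$ is good for $T$. That some $\theta$ is good for $T$ does not depend on Lemma \ref{hughes}.
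\end{Lem}
{\it Proof}. We begin with the second assertion. Fix $0<\eta<1/10$. Let $d$ run over the primes in $(\frac12z^{1/2-\eta},z^{1/2-\eta}]$, and put $S=\sum1/d\asymp1/\log z$. By the Bombieri--Vinogradov theorem there are $(1+o(1))Sz/(\varphi(T)\log z)$ pairs $(d,p)$ with $p\le z$, $d\mid p-1$ and $p\equiv-1\pmod T$.

If such a pair has $P^+(p-1)>z^{1/2-\eta}$, then $p-1=dj\ell$ with $j\le2z^{2\eta}$. For given $d$ and $j$, the upper bound sieve leaves $O(z/(\varphi(dj)\log^2z))$ choices of $\ell$. So for large $z$ there are $O(\eta Sz/\log z)$ such pairs, with an absolute constant. Each $p$ lies in at most two pairs. Hence $1/2-\eta$ is good once $\eta$ is small in terms of $T$.

Now let $\theta$ be arbitrary. For a character $\chi$ modulo $T/2$, define a multiplicative function $f_\chi$ as follows. Put $f_\chi(2)=1$, put $f_\chi(\ell^j)=\chi(\ell)^j$ for odd $\ell\le z^\theta$, and let $f_\chi$ vanish at all other prime powers. For even $n$, the average of $\chi(-1)f_\chi(n)$ over $\chi$ is the indicator of the conditions $n\equiv-2\pmod T$ and $P^+(n)\le z^\theta$. By Lemma \ref{hughes}, with $\xi$ a fixed power of $\log z$, it therefore suffices to prove
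\begin{equation}\label{model}
\sum_{\substack{2\le n\le z,\ n\equiv-1\ ({\rm mod}\ T)\\ P^+(n-1)\le z^\theta}}\Lambda_\xi(n)\gg z.
\end{equation}

Fix an integer $J\ge1/\theta$. Let $d$ run over the products of $J$ primes from $(z^{(1-\theta)/J},z^{(1-\theta/2)/J}]$. Then $\sum1/d\gg1$, and $P^+(dh)\le z^\theta$ for every $h\le z/d$. Since $z/d\ge z^{\theta/2}$, the fundamental lemma of the sieve gives $\sum_h\Lambda_\xi(dh+1)\gg z/d$, where $h$ satisfies $dh+1\le z$ and $dh\equiv-2\pmod T$. An integer $n\le z$ has $O(1)$ representations as $dh+1$. This proves (\ref{model}). \qed

\subsection{Preliminaries on rough shifted primes}
We use Gallagher's prime number theorem in the form given by Montgomery and Vaughan \cite[Lemmas 4.1 and 4.3]{MV}.

\begin{Lem}\label{gall}
There is an absolute $c>0$ with the following property. Let $\exp(\sqrt{\log Y})\le P\le Y^c$. There is at most one exceptional primitive character $\chi_1$ of conductor $q_1\le P$. It is quadratic, and its $L$-function has a real zero $\beta$ with $q_1^{-1/2}(\log q_1)^{-2}\ll1-\beta\ll1/\log P$. Moreover,
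$$\sum_{q\le P}\ \sum_{\chi\bmod q}^*\Big|\sum_{p\le Y}\chi(p)\log p-M_\chi\Big|\ll Y\exp\Big(-c\frac{\log Y}{\log P}\Big).$$
Here $M_\chi=\lfloor Y\rfloor$ for the trivial character, $M_{\chi_1}=-\sum_{n\le Y}n^{\beta-1}$, and $M_\chi=0$ otherwise. If $\chi_1$ exists, the right side may be multiplied by $(1-\beta)\log P$.
\end{Lem}

\begin{Lem}\label{rough}
Fix $0<\varepsilon<1/4$. For large $y$ put $V=\exp(y^{1+2\varepsilon})$ and $Y=\exp(y^{1+3\varepsilon})$. Let $q\le e^{O(y)}$ be even, and let $(v,q)=1$. Then at least $Y\exp(-O(y))$ primes $p\le Y$ satisfy $p\equiv v\pmod q$ and have the property that each prime factor of $p-1$ divides $q$ or exceeds $V$.
\end{Lem}
{\it Proof}. Apply Lemma \ref{gall} with $P=V^4$. If $\chi_1$ exists, put $d_1=q_1/(q_1,q)$. If $d_1\le y^{10}$, replace $q$ by $qd_1$, and replace $v$ by a lift that is $-1$ modulo each new prime factor. These new primes are odd and do not divide $p-1$, so it is enough to treat the new class. We may thus assume that $d_1=1$ or $d_1>y^{10}$.

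If $\chi_1$ exists and $d_1=1$, put $A=\lfloor Y\rfloor-\chi_1(v)\sum_{n\le Y}n^{\beta-1}$. Then
$$A\ge\sum_{n\le Y}(1-n^{\beta-1})\gg Y(1-\beta)\log P\gg Y/q.$$
In all other cases put $A=\lfloor Y\rfloor$.

Let $d\le V^3$ be squarefree and coprime to $q$. Orthogonality of characters and Lemma \ref{gall} give
$$\sum_{\substack{p\le Y,\ d\mid p-1\\ p\equiv v\ ({\rm mod}\ q)}}\log p=\frac{A}{\varphi(q)\varphi(d)}\Big(1+O\big(\exp(-cy^\varepsilon/4)+\delta_d\big)\Big),$$
where $\delta_d=1$ if $d_1>y^{10}$ and $d_1\mid d$, and $\delta_d=0$ otherwise. The error terms, summed over $d$, amount to
$$\ll\frac{A\log V}{\varphi(q)}\big(\exp(-cy^\varepsilon/4)+y^{-9}\big)=o\Big(\frac A{\varphi(q)\log V}\Big).$$
Apply the linear lower bound sieve with level $V^3$ to the primes $\ell\le V$ not dividing $q$. The primes $p$ that remain have total weight $\gg A/(\varphi(q)\log V)$. The lemma follows. \qed

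\subsection{Remaining preliminaries}
The following three results are needed only for Theorem \ref{wit}.

\begin{Lem}[{\cite[Theorem 2.1 and (0.3)]{AGP}}]\label{agp}
For large $X$ there is a set of $O(1)$ integers, each exceeding $\log X$, such that $\pi(Y;q,v)\ge\pi(Y)/(2\varphi(q))$ whenever $Y\le X$, $(v,q)=1$, $q\le YX^{-3/4}$ and no member of the set divides $q$.
\end{Lem}

\begin{Lem}[van Emde Boas and Kruyswijk; see {\cite[Theorem 1.1]{AGP}}]\label{ebk}
Let $G$ be a finite abelian group whose exponent divides $\lambda$. Every sequence of at least $\lambda(1+\log|G|)$ elements of $G$ has a nonempty subsequence with product $1$.
\end{Lem}

\begin{Lem}[{\cite[Proposition 10]{APR}}]\label{apr}
There is an absolute $c>0$ such that, for large $Z$, some integer $\lambda\le Z^2$ is divisible by $\ell-1$ for at least $\exp(c\log Z/\log\log Z)$ primes $\ell$.
\end{Lem}

\section{Products with a prescribed multiplier}

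\begin{Prop}\label{compl}
Let $s,T,D$ be positive integers with $4s\mid T$ and $(D,T)=1$. Let $\sigma=\pm1$, and let $\theta$ be good for $T$. Then there are at least $x^{1-\theta-o(1)}$ squarefree $k\le x$ with $k\equiv\sigma\pmod T$ and $D\mid sk-1$, all of whose prime factors satisfy
$$p\equiv-1\pmod T,\qquad \frac{p-1}2\ \Big|\ sk-1 .$$
\end{Prop}
{\it Proof}. Fix $\varepsilon>0$ so small that $\gamma=1-\theta-2\varepsilon>1/2$. Define $y$ by $\log x=y^{1+4\varepsilon}$, and put
$$z=y^{1/\theta},\qquad X=\exp(y^{1+\varepsilon}),\qquad V=\exp(y^{1+2\varepsilon}),\qquad Y=\exp(y^{1+3\varepsilon}).$$
Let $t$ be the largest odd integer with $z^t\le X$. Let $J$ be the largest integer with $X^JY\le x$ and $(-1)^{J+1}=\sigma$. Then $z^t=X^{1-o(1)}$ and $J\sim y^{3\varepsilon}$.

\medskip\noindent{\it The small primes}. Let $\mathcal P$ be the set of primes $y<p\le z$ with $p\equiv-1\pmod T$ and $P^+(p-1)\le y$. Then $|\mathcal P|\ge z^{1-o(1)}$. Put
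$$L=D\prod_{\ell\le y,\ \ell\nmid T}\ell^{\lfloor\log z/\log\ell\rfloor},$$
so that $(L,T)=1$ and $\log L=O(y)$. If $p\equiv-1\pmod T$, then $(p-1)/2$ is coprime to $T$, because $4\mid T$. Hence for large $y$ each $p\in\mathcal P$ satisfies $(p-1)/2\mid L$ and $p\nmid L$.

Choose $J$ disjoint subsets of $\mathcal P$, each of size $N=\lfloor|\mathcal P|/J\rfloor$. From the $i$-th subset form all products of $t$ distinct primes. Let $K_i$ consist of those lying in a most popular class $u_i$ modulo $L$. Its members are at most $X$, and
$$|K_i|\ge(N/t)^t/L\ge X^{1-\theta-4\varepsilon\theta-o(1)}\ge X^\gamma.$$
The product set $K=K_1\cdots K_J$ has $\prod|K_i|$ elements. All are squarefree and congruent to $u=u_1\cdots u_J$ modulo $L$.

\medskip\noindent{\it Character sums}. Put
$$S_i(\chi)=\frac1{|K_i|}\sum_{k\in K_i}\chi(k),\qquad \Delta(f)=\sum_{\chi\bmod f}^*|S_1(\chi)\cdots S_J(\chi)|.$$
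Let $V\le F\le Y$ and $j=\lceil2\log F/\log X\rceil$. Then $j\ll y^{2\varepsilon}$, so $2j\le J$. The set $K_1\cdots K_j$ has at least $F^{2\gamma}$ elements, each at most $XF^2$. The large sieve inequality gives
$$\sum_{f\le F}\ \sum_{\chi\bmod f}^*|S_1(\chi)\cdots S_j(\chi)|^2\le2XF^{2-2\gamma}.$$
The same bound holds for $S_{j+1}\cdots S_{2j}$. By the Cauchy--Schwarz inequality and $|S_i|\le1$ we get $\sum_{f\le F}\Delta(f)\le2XF^{2-2\gamma}$. Since $\gamma>1/2$, summing over dyadic ranges yields
\begin{equation}\label{ls}
\sum_{V<f\le Y}\frac{\Delta(f)}f\ll XV^{1-2\gamma}.
\end{equation}

\medskip\noindent{\it The last prime}. Choose a reduced class $v$ modulo $q=TL^2$ with
$$v\equiv-1\pmod T,\qquad suv\equiv1\pmod L,\qquad (v-1,L^2)\mid L.$$
The third condition can be met: whenever $\ell^i\|L$ and $su\equiv1\pmod{\ell^i}$, take $v\equiv1+\ell^i\pmod{\ell^{2i}}$. Let $\mathcal R$ be the set of primes exceeding $z$ that Lemma \ref{rough} supplies for this class. Then $|\mathcal R|\ge Y\exp(-O(y))$.

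At most $Y/f$ primes $p\le Y$ satisfy $f\mid p-1$. So (\ref{ls}) gives
$$\sum_{p\in\mathcal R}\ \sum_{f\mid p-1,\ f>V}\Delta(f)\ll YXV^{1-2\gamma}=o(|\mathcal R|).$$
We can therefore fix $p_0\in\mathcal R$ for which the inner sum is at most $1/2$. By the choice of $v$ we have $(p_0-1)/2=df_0$, where $d\mid L$ and every prime factor of $f_0$ exceeds $V$. In particular $f_0$ is coprime to $sL$ and to the members of $K$.

Every nonprincipal character modulo $f_0$ is induced by a primitive character whose conductor divides $f_0$ and exceeds $V$. By orthogonality,
$$\#\{k_0\in K:\ sk_0\equiv1\ ({\rm mod}\ f_0)\}\ge\frac{|K|}{2\varphi(f_0)}\ge\frac{X^{\gamma J}}{2Y}=x^{\gamma-o(1)}.$$
For each such $k_0$ put $k=k_0p_0$. Then $k\le x$, $k$ is squarefree, and $k\equiv(-1)^{Jt+1}=\sigma\pmod T$. Also $sk\equiv suv\equiv1\pmod L$ and $sk\equiv sk_0\equiv1\pmod{f_0}$. Hence $Lf_0\mid sk-1$. This modulus is a multiple of $D$ and of $(p-1)/2$ for every $p\mid k$. As $\varepsilon$ can be taken arbitrarily small, the proposition follows. \qed

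\section{The proofs of Theorem \ref{main} and Corollary \ref{pw}}
\subsection{The case where the class contains a pseudoprime}
Let $n\equiv r\pmod m$ be a pseudoprime to base $a$. Since $g\mid n$, (\ref{crit}) gives $g/g_a\mid a$ and $e\mid n-1$. This implies condition i.

Suppose that $g$ is even. We show that $k=n$ satisfies condition ii. As $n-1$ is odd, $a$ has odd order modulo $n_a$. Thus $a$ is a square modulo each prime factor of $n_{2a}$, and $(a/n_{2a})=1$. Also $a\equiv1$ modulo the largest power of $2$ dividing $n_a$. Together with $n/n_a\mid a$, this gives $n/n_{2a}\mid a(a-1)$. So the class is admissible.

\subsection{The case where the class is admissible}
We first find a positive integer $M$ divisible by $4a$, $m$ and $e$, a divisor $s_0$ of $M$, and a prime $v>M$, such that
\begin{itemize}
\item[a)] $s_0v\equiv r\pmod m$ and $s_0v\equiv1\pmod e$;
\item[b)] $s_0/(s_0)_a\mid a$ and $\ord_a(s_0)\mid e$;
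\item[c)] if $s_0$ is even, then $(a/v)=1$.
\end{itemize}
If $g$ is odd, condition i lets us choose $k>0$ with $k\equiv r\pmod m$ and $k\equiv1\pmod e$, and we put $m'=[m,e]$. If $g$ is even, take $k$ from condition ii, and put $c=k/k_{2a}$ and $m'=[m,e,4ac]$. In both cases let $s_0=(k,m')$ and $M=4am'$. By Dirichlet's theorem there is a prime $v>M$ with $s_0v\equiv k\pmod{m'}$. This gives a.

If $g$ is odd, then $s_0=g$. So b follows from condition i, and c is vacuous. If $g$ is even, then $s_0=[g,c]=cg_{2a}$, and b follows from $c\mid a(a-1)$. In this case $g_{2a}v\equiv k_{2a}\pmod{4a}$, so $(a/g_{2a})(a/v)=1$. Since $e$ divides the odd number $k-1$, we have $(a/g_{2a})=1$. This gives c.

Choose $\sigma=\pm1$ with $\sigma v\equiv3\pmod4$. By Lemma \ref{kummer} there is a prime $p_1\equiv\sigma v\pmod M$ such that no odd prime factor of $M$ divides $\ord_a(p_1)$. As $p_1\equiv3\pmod4$, this order is $D$ or $2D$ with $(D,M)=1$. If $s_0$ is even, then $(a/p_1)=(a/v)=1$, and the order is $D$.

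Put $s=s_0p_1$ and $T=Ms$. Then $4s\mid T$, and $(D,T)=1$ because $D\mid p_1-1$. Let $k'$ be any integer supplied by Proposition \ref{compl} for $s,T,D,\sigma$, with $k'>1$, and put $n=s_0p_1k'$. The three factors are pairwise coprime, $n$ is composite, and $n\equiv s_0v\pmod M$. By a, we have $n\equiv r\pmod m$ and $e\mid n-1$. We check $a^n\equiv a$ modulo each factor.
\begin{itemize}
\item Modulo $s_0$ it follows from b.
\item Modulo $p_1$ it follows from $D\mid n-1$. Indeed, if the order is $2D$, then $s_0$ and $n$ are odd.
\item Modulo a prime $p\mid k'$ it follows from (\ref{minusone}), since $(p-1)/2\mid n-1$.
\end{itemize}
So $n$ is a pseudoprime to base $a$. Taking $k'\le x/s$, we obtain
$$P_{a,r,m}(x)\ge x^{1-\theta-o(1)}$$
for every $\theta$ that is good for $T$. Lemma \ref{smooth} now proves Theorem \ref{main}. Its second assertion alone gives $P_{a,r,m}(x)\ge x^{1/2}$ for large $x$. \qed

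\subsection{The cases $a=2$ and $a=3$}
{\it Proof of Corollary \ref{pw}}. For odd $g$ the conditions of Pomerance and Wagstaff are exactly those of admissibility. Let $a=2$, let $g$ be even, and suppose their conditions hold. Then $r-1$ is odd and $m$ is even, so condition i forces $e$ to be odd. It also gives $4\nmid g$.

We claim that the class contains some $k_0\equiv\pm2\pmod{16}$. If $4\nmid m$, this is clear. If $4\mid m$, then every member of the class is $2\pmod4$, and the claim is their condition on the Jacobi symbol. Since $([m,16],e)=(m,e)$ divides $k_0-1$, there is a positive $k$ with $k\equiv k_0\pmod{[m,16]}$ and $k\equiv1\pmod e$. This $k$ satisfies condition ii, so Theorem \ref{main} applies.

Now let $a=3$, $r=26$ and $m=104$. Then $g=26$, $e=3$ and $(e,m)=1$. Condition i holds, and $k=26$ has $(3/k_6)=(3/13)=1$. So the conditions of Pomerance and Wagstaff are met. However, if $k\equiv26\pmod{104}$ and $k\equiv1\pmod3$, then $k_6=k/2\equiv5\pmod{12}$, and so $(3/k_6)=-1$. The class is not admissible, and it contains no pseudoprime to base $3$. \qed

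\section{The least witness}
We follow the construction of \cite{AGP,AGP2}, in which the prime factors have the form $d\kappa+1$ with $d\mid L$. The gain comes from placing nearly all primes dividing $Q$ in the common factor $\kappa$. The modulus $L$ then needs only $O(\log H)$ prime factors.

\medskip\noindent{\it Proof of Theorem \ref{wit}}. Put $X=Q^{10}$. From each exceptional integer in Lemma \ref{agp} that has an odd prime factor, select one such factor. Let $\mathcal E$ be the set of selected primes, so that $|\mathcal E|=O(1)$.

Apply Lemma \ref{apr} with $\log Z$ a large constant multiple of $\log_2H\log_3H$. This gives $\lambda\le(\log H)^{O(\log_3H)}$ such that $\ell-1\mid\lambda$ for at least $(\log H)^2$ primes $\ell$. Let $L$ be the product of $u=\lceil10\log H\rceil$ of these primes, each at least $5$ and outside $\mathcal E$. Then $\log L\le u\log(\lambda+1)$, and
\begin{equation}\label{R}
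R:=\lceil\lambda(1+\log L)\rceil\le(\log H)^{O(\log_3H)}=H^{o(1)}.
\end{equation}

Let $W$ be the product of the odd primes that divide $Q$, do not divide $L$, and are not in $\mathcal E$. Put $q=8WL^2$ and $Y=X/L$. Every divisor of $q$ greater than $8$ has an odd prime factor, and no prime in $\mathcal E$ divides $q$. Hence no exceptional integer divides $q$. Also $q\le YX^{-3/4}$ for large $Q$.

For a proper divisor $d$ of $L$, consider the primes $p\le dY$ such that
\begin{itemize}
\item $p\equiv7\pmod8$ and $p\equiv1\pmod W$;
\item $\ell\,\|\,p-1$ for each $\ell\mid d$;
\item $(p/\ell)=1$ and $\ell\nmid p-1$ for each $\ell\mid L/d$.
\end{itemize}
The second condition holds for a proportion $1/\ell$ of the reduced classes modulo $\ell^2$. The third holds for a proportion $(\ell-3)/(2\ell-2)\ge1/4$. Let $\omega$ count distinct prime factors. By Lemma \ref{agp}, the number of these primes is at least
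$$\frac{\pi(dY)}{8\varphi(W)d}\,4^{-\omega(L/d)}\ge\frac{Y}{8W\log X}\,4^{-\omega(L/d)}.$$
Each of them is $d\kappa+1$ with $\kappa<Y$, $W\mid\kappa$ and $(\kappa,L)=1$. There are at most $Y/W$ such $\kappa$. Summing over $d$, we find one $\kappa$ that yields at least
$$\frac{(5/4)^u-1}{80H}\gg H^{6/5}$$
distinct primes $p=d\kappa+1$.

Discard those lying in $\mathcal E$. Among the rest, a proportion at least $2^{-|\mathcal E|}$ share the same symbols $(p/\ell)$ for all $\ell\in\mathcal E$. By (\ref{R}) we may choose $R$ of these. Lemma \ref{ebk}, applied to $(\mathbb Z/L\mathbb Z)^*$, gives a nonempty subset whose product $n$ is $1\pmod L$. No single one of our primes is $1\pmod L$, since $d\ne L$. So $n$ is composite.

We also have $n\equiv1\pmod\kappa$. Thus $p-1\mid\kappa L\mid n-1$ for every $p\mid n$, and $n$ is a Carmichael number. It is coprime to $Q$. Moreover $\log n\le R\log X=10HR$, which is the required bound.

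It remains to check the strong test. For $p\mid n$ we have $(2/p)=1$. For odd $\ell\mid Q$, quadratic reciprocity gives $(\ell/p)=(-1)^{(\ell-1)/2}(p/\ell)$. Here $(p/\ell)=1$ if $\ell\mid WL$, and $(p/\ell)$ is independent of $p$ if $\ell\in\mathcal E$. So, for a base $b$ composed of primes dividing $Q$, the symbol $(b/p)$ has the same value $\epsilon$ for all $p\mid n$.

Write $n-1=2^jt$ with $t$ odd. Each $(p-1)/2$ is odd and divides $t$. By Euler's criterion, $b^t\equiv\epsilon\pmod p$ for all $p\mid n$. Hence $b^t\equiv\pm1\pmod n$, and $n$ is a strong pseudoprime to base $b$. \qed

\medskip\noindent{\it Proof of Corollary \ref{witcor}}. Let $Q$ be the product of the primes up to a large number $B$, so that $H\sim B$. The resulting $n$ has $w(n)>B$, and $n>B$ because $(n,Q)=1$. If $B\ge\log n$, there is nothing more to prove. Otherwise
$$\log n\le B(\log B)^{O(\log_3B)}\le B(\log\log n)^{O(\log_4n)},$$
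which gives the stated bound. Letting $B\to\infty$ produces infinitely many $n$. \qed

\end{document}
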